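\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HH}{\mathcal H}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Sharp conditions in the limit theorems for increment ratios of Gaussian processes}
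\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardet and Surgailis proved a strong law and a central limit theorem for the increment ratio (IR) statistic of a Gaussian process which is locally close to a fractional Brownian motion and whose increments have polynomially decaying correlations. We determine how much of the second hypothesis is needed. Let $\Gamma_n$ be the correlation matrix of the increments at step $1/n$. The strong law holds under a series condition on the spectral norms $\|\Gamma_n\|$, satisfied whenever $\|\Gamma_n\|=o(n/\log\log n)$. Asymptotic normality at rate $\sqrt n$ holds if $\|\Gamma_n\|_{\HS}^2=O(n)$ and $\|\Gamma_n\|=o(\sqrt n)$. For processes with stationary increments, both criteria are necessary and sufficient, for all Hurst indices and all orders of increments. Moreover, the variogram estimate $V(t)=t^{2H}\big(1+o((\log\log 1/t)^{-1-2H})\big)$ implies the strong law by itself, whereas with $O$ in place of $o$ the statistic may diverge almost surely.

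\medskip
\noindent{\it AMS subject classifications:} 60G15, 60F15, 60F05, 60G17, 62F12.

\noindent{\it Keywords:} Increment ratio; Gaussian processes; Strong law of large numbers; Central limit theorem; Variogram; Spectral measure.
\end{abstract}

\section{Introduction and the main results}

The regularity of a Gaussian path is usually estimated from sums of functions of its increments over a fine grid. Strong laws for quadratic sums go back to Baxter (1956) and Gladyshev (1961). Central limit theorems were obtained by Guyon and Le\'on (1989) and Istas and Lang (1997), among many others; Cont and Das (2026) give a recent account of roughness estimation. Such theorems generally combine a local hypothesis, which defines the index to be estimated, with a hypothesis on the dependence between distant increments. This paper looks for the exact form of the second hypothesis for the increment ratio statistic of Bardet and Surgailis (2011).

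Fix an integer $p\ge1$. For a process $X=(X_t,\,t\in[0,1])$, put $\Delta^{p,n}_kX:=\sum_{i=0}^p(-1)^{p-i}\binom pi X_{(k+i)/n}$ and
\begin{equation}\label{R}
R^{p,n}:=\frac1{n-p}\sum_{k=0}^{n-p-1}\psi\big(\Delta^{p,n}_kX,\Delta^{p,n}_{k+1}X\big),\qquad
\psi(x_1,x_2):=\frac{|x_1+x_2|}{|x_1|+|x_2|},
\end{equation}
with $\psi(0,0):=1$. Let $B_H$ be a fractional Brownian motion (fBm), let $(\Delta^p_jB_H)$ be its increments of order $p$ at step $1$, and let $r_H(j)$ be their correlation function. Define
\[
\Lambda_p(H):=\lambda(r_H(1)),\qquad
\Sigma_p(H):=\sum_{j\in\Z}\cov\big(\psi(\Delta^p_0B_H,\Delta^p_1B_H),\psi(\Delta^p_jB_H,\Delta^p_{j+1}B_H)\big).
\]
Here $\lambda(r)$ is the mean of $\psi$ at a pair of standard normal variables with correlation $r\in(-1,1)$. Bardet and Surgailis (2011) computed it, and differentiating their formula shows that $\lambda'>0$:
\begin{equation}\label{lambda}
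\lambda(r)=\frac1\pi\arccos(-r)+\frac1\pi\sqrt{\frac{1+r}{1-r}}\log\frac2{1+r},\qquad
\lambda'(r)=\frac{\log(2/(1+r))}{\pi(1-r)\sqrt{1-r^2}}.
\end{equation}

Suppose that $X$ is Gaussian and resembles, near each $t$, a multiple of $B_{H(t)}$, in the sense of Assumption {\bf (A.1)} below. Let $\Gamma_n=(r_n(j,k))_{0\le j,k\le n-p}$ be the correlation matrix of the $\Delta^{p,n}_kX$. For $p=1,2$, Theorem 4.1 of Bardet and Surgailis (2011) states that
\begin{equation}\label{SLLN}
R^{p,n}\longrightarrow\bar\Lambda:=\int_0^1\Lambda_p(H(t))\,\dd t\qquad\text{a.s.},
\end{equation}
provided that
\begin{equation}\label{A2}
|r_n(j,k)|\le Cn^\theta|j-k|^{-\gamma}\qquad\text{for some }\gamma>1/2,\ 0\le\theta<\gamma/2.
\end{equation}
Their Theorem 4.2 is a central limit theorem with variance $\int_0^1\Sigma_p(H(t))\,\dd t$, under (\ref{A2}) with $\theta=0$ and a rate in {\bf (A.1)}. We obtain the following results, in which $\|\cdot\|$ and $\|\cdot\|_{\HS}$ are the spectral and Hilbert--Schmidt norms.

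Firstly, (\ref{SLLN}) holds as soon as
\begin{equation}\label{series}
\sum_j\exp(-\eps/\delta_{2^j})<\infty\quad\text{for all }\eps>0,\qquad\text{where }\ \delta_N:=\max_{N\le n<2N}\frac{\|\Gamma_n\|}n
\end{equation}
(Theorem \ref{thmLLN}). Assumption {\bf (A.1)} already forces $\|\Gamma_n\|=o(n)$, and a further factor $\log\log n$ suffices for (\ref{series}). This factor can be drawn from a very slow rate in {\bf (A.1)}, with no hypothesis on distant increments (Corollary \ref{corLLN}). For stationary increments with variogram $V(t)=\E(X_t-X_0)^2$, the rate is
\begin{equation}\label{Vrate}
V(t)=a\,t^{2H}\Big(1+o\big((\log\log1/t)^{-1-2H}\big)\Big)\qquad(t\to0).
\end{equation}
With $O$ in place of $o$, the statistic can diverge a.s.\ (Example \ref{ex1}). So (\ref{Vrate}) is optimal, and (\ref{A2}) cannot simply be deleted.

Secondly, $R^{p,n}$ is asymptotically normal at rate $\sqrt n$ whenever
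\begin{equation}\label{norms}
\|\Gamma_n\|_{\HS}^2=O(n)\qquad\text{and}\qquad\|\Gamma_n\|=o(\sqrt n)
\end{equation}
(Theorem \ref{thmCLT}).

Thirdly, for stationary increments these conditions are also necessary (Theorem \ref{thmConv}). Almost sure convergence is equivalent to (\ref{series}), tightness at rate $\sqrt n$ to the first part of (\ref{norms}), and asymptotic normality at that rate to (\ref{norms}). Corollary \ref{corSpec} translates (\ref{norms}) into explicit conditions on the spectral measure.

\smallskip

The closest earlier results known to us are the following. The central limit theorem for Gaussian subordinated arrays of Bardet and Surgailis (2013), which extends Breuer and Major (1983) and Arcones (1994), assumes at Hermite rank $2$ that the sums $\sum_jr_n(j,k)^2$ are bounded and that the tail condition {\bf (B.4)} below holds. These hypotheses are strictly stronger than (\ref{norms}). Bierm\'e, Bonami and Le\'on (2011) give sufficient conditions for stationary arrays in terms of spectral densities. For quadratic variations, Viitasaari (2019) characterizes asymptotic normality by the eigenvalues of the covariance matrix, and proves a.s.\ convergence under a condition which here reads $\|\Gamma_n\|=o(n/\log n)$. He uses Gaussian concentration, as did Marcus and Rosen (2008) for $L^p$ moduli of continuity. We pass from $\log n$ to $\log\log n$ by applying concentration to the maximum over a whole block $N\le n<2N$. This is made possible by a bound on the metric entropy of the block which does not depend on $N$.

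The difficulty in the converse statements is that, unlike a quadratic variation, the second chaos of $R^{p,n}$ is an indefinite quadratic form, which is blind to one frequency. A similar special frequency occurs for the zeros of stationary Gaussian processes; see Assaf, Buckley and Feldheim (2021) and Lachi\`eze-Rey (2020). We get around it by comparing the grid of step $1/n$ with that of step $1/(2n)$ or $1/(3n)$.

\smallskip

Section \ref{sec2} gives the sufficient conditions, Section \ref{sec3} the converse results and examples, and Section \ref{sec4} the proofs. The letters $C$ and $c$ stand for positive constants whose values may vary, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $n$ is always taken large enough.

\section{Gaussian processes with a fractional tangent process}\label{sec2}

\subsection{Assumptions}

Let $X$ be a zero mean Gaussian process on $[0,1]$. Our standing hypothesis is the local assumption of Bardet and Surgailis (2011), which we need at grid points only.

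\begin{enumerate}
\item[{\bf (A.1)}] For some continuous functions $H:[0,1]\to(0,1)$ and $a:[0,1]\to(0,\infty)$ and every $j\ge1$, as $n\to\infty$,
\[
\max_{0\le k\le n-j}\Big|\frac{\E(X_{(k+j)/n}-X_{k/n})^2}{(j/n)^{2H(k/n)}}-a(k/n)\Big|\to0,\qquad
\sup_t|H(t+1/n)-H(t)|\log n\to0.
\]
\end{enumerate}
Write $H_*:=\min H$ and $H^*:=\max H$.

\begin{property}\label{prop}
Assume {\bf (A.1)}.

\noindent(i) For fixed $i,j$, uniformly in $k$,
\[
n^{2H(k/n)}\cov\big(\Delta^{p,n}_{k+i}X,\Delta^{p,n}_{k+j}X\big)-a(k/n)\cov\big(\Delta^p_iB_{H(k/n)},\Delta^p_jB_{H(k/n)}\big)\to0.
\]
In particular, $\E R^{p,n}\to\bar\Lambda$.

\noindent(ii) $\|\Gamma_n\|=o(n)$ and $\|\Gamma_n\|_{\HS}=o(n)$.

\noindent(iii) After a redefinition of $X$ at irrational times, which does not affect $R^{p,n}$, for all $s\ne t$
\[
|H(t)-H(s)|\log(1/|t-s|)\le C,\qquad\|X_t-X_s\|_2\le C|t-s|^{H(t)}.
\]
\end{property}

The dependence conditions which replace (\ref{A2}) are these.
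\begin{enumerate}
\item[{\bf (B.1)}] $\sum_j\exp(-\eps/\delta_{2^j})<\infty$ for every $\eps>0$, with $\delta_N$ as in (\ref{series}).
\item[{\bf (B.2)}] $\|\Gamma_n\|_{\HS}^2=O(n)$.
\item[{\bf (B.3)}] $\|\Gamma_n\|=o(\sqrt n)$.
\item[{\bf (B.4)}] $\lim_{J\to\infty}\limsup_{n\to\infty}n^{-1}\sum_{|j-k|>J}r_n(j,k)^2=0$.
\end{enumerate}
Under (\ref{A2}), the absolute row sums of $\Gamma_n$ are $O(n^{3/4}+n^{1+\theta-3\gamma/4})$, so $\delta_N$ decays polynomially and {\bf (B.1)} holds. If moreover $\theta=0$, then {\bf (B.4)} holds. Finally, {\bf (B.4)} implies {\bf (B.2)} and {\bf (B.3)}, the latter because $\|\Gamma_n\|\le2J+1+\big(\sum_{|j-k|>J}r_n(j,k)^2\big)^{1/2}$.

\subsection{Limit theorems}

\begin{theorem}\label{thmLLN}
Assume {\bf (A.1)}. There is $c>0$ such that, for each $\eps\in(0,1)$ and all $N\ge N(\eps)$,
\begin{equation}\label{maxineq}
\P\Big(\max_{N\le n<2N}|R^{p,n}-\bar\Lambda|>\eps\Big)\le2\exp(-c\,\eps^3/\delta_N),
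\end{equation}
and the right-hand side tends to $0$. If {\bf (B.1)} holds, in particular if $\|\Gamma_n\|=o(n/\log\log n)$, then $R^{p,n}\to\bar\Lambda$ a.s.
\end{theorem}

The next statement has local hypotheses only.

\begin{corollary}\label{corLLN}
Let $\ell(h):=(\log\log1/h)^{-1-2H^*}$. Assume {\bf (A.1)} and, uniformly in $t\in[0,1-h]$ as $h\to0$,
\begin{equation}\label{rate}
\Big|\frac{\E(X_{t+h}-X_t)^2}{h^{2H(t)}}-a(t)\Big|+|a(t+h)-a(t)|+|H(t+h)-H(t)|\log\frac1h=o(\ell(h)).
\end{equation}
Then $\|\Gamma_n\|=o(n/\log\log n)$ and $R^{p,n}\to\bar\Lambda$ a.s. If (\ref{rate}) holds with $O$ in place of $o$, then $\|\Gamma_n\|=O(n/\log\log n)$.
\end{corollary}

For the fluctuations, put $T_n:=\sqrt n\,(R^{p,n}-\E R^{p,n})$.

\begin{theorem}\label{thmCLT}
Assume {\bf (A.1)}.

\noindent(i) $\E T_n^2\le C\|\Gamma_n\|_{\HS}^2/n$. In particular, $(T_n)$ is tight under {\bf (B.2)}.

\noindent(ii) Under {\bf (B.2)} and {\bf (B.3)}, $\E\e^{\ii uT_n}-\exp(-\frac12u^2\,\E T_n^2)\to0$ for every $u\in\R$.

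\noindent(iii) Under {\bf (B.4)}, the integral $\int_0^1\Sigma_p(H(t))\,\dd t$ is finite and
\[
T_n\stackrel{\mathcal D}{\longrightarrow}\mathcal N\Big(0,\int_0^1\Sigma_p(H(t))\,\dd t\Big).
\]
\end{theorem}

\begin{remark}
The bias is a purely local matter. In the proof of their Theorem 4.2, Bardet and Surgailis (2011) obtain $\sqrt n(\E R^{p,n}-\bar\Lambda)\to0$ for $p=1,2$ from their Assumption {\bf (A.1)}$'$, which asks that the two quantities in {\bf (A.1)} and $\sup_t|a(t+1/n)-a(t)|$ be $o(n^{-1/2})$. Under that assumption one can centre at $\bar\Lambda$ in Theorem \ref{thmCLT}.
\end{remark}

\section{Processes with stationary increments}\label{sec3}

\subsection{Necessary and sufficient conditions}

In this section, $X$ is the restriction to $[0,1]$ of a zero mean Gaussian process on $\R$ with stationary increments, $X_0=0$ and
\begin{equation}\label{V}
V(t)\sim a\,t^{2H}\quad(t\downarrow0),\qquad a>0,\quad0<H<1.
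\end{equation}
Then {\bf (A.1)} holds. All statements concern the law of $X$, so we may use the spectral representation
\begin{equation}\label{spec}
X_t=\mathrm{Re}\int_{[0,\infty)}\frac{\e^{\ii tx}-1}{\ii x}\,Z(\dd x),\qquad
V(t)=\int_{[0,\infty)}\frac{2(1-\cos tx)}{x^2}\,G(\dd x).
\end{equation}
Here the real and imaginary parts of $Z$ are independent Gaussian random measures with control measure $G$, and the integrands are extended to $x=0$ by continuity. The measure $G$ need not have a density. For $B_H$ it is $G_H(\dd x)=c_Hx^{1-2H}\dd x$.

\begin{theorem}\label{thmConv}
Let $X$ have stationary increments and satisfy (\ref{V}), and let $p\ge1$.

\noindent(i) $R^{p,n}\to\Lambda_p(H)$ a.s.\ if and only if {\bf (B.1)} holds. If {\bf (B.1)} fails, then a.s.\ $R^{p,n}$ has no limit.

\noindent(ii) The sequence $\sqrt n(R^{p,n}-z_n)$ is tight for some constants $z_n$ if and only if {\bf (B.2)} holds. In that case $\var(R^{p,n})\asymp1/n$.

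\noindent(iii) The sequence $\sqrt n(R^{p,n}-z_n)$ is tight and has only normal limit laws, for some constants $z_n$, if and only if {\bf (B.2)} and {\bf (B.3)} hold. In that case
\[
\frac{R^{p,n}-\E R^{p,n}}{\sqrt{\var(R^{p,n})}}\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

Write $r_n(j,k)=r_n(j-k)$, $\rho_n:=r_n(1)$ and $\rho:=r_H(1)$. Then $\E R^{p,n}=\lambda(\rho_n)$, $\rho_n\to\rho$ and $\lambda'(\rho)>0$. Theorems \ref{thmConv} and \ref{thmCLT}(ii), with the convergence of types theorem, therefore give the following.

\begin{corollary}
Under (\ref{V}), $\sqrt n(R^{p,n}-\Lambda_p(H))$ converges in law to $\mathcal N(0,\sigma^2)$ if and only if {\bf (B.2)} and {\bf (B.3)} hold, $\rho_n-\rho=o(n^{-1/2})$ and $n\var(R^{p,n})\to\sigma^2$.
\end{corollary}

The conditions can be read from the normalized spectral masses
\[
m_k:=k^{2H-2}\,G([k-1,k)),\qquad k\ge1,
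\]
which are of order $1/k$ for fBm.

\begin{corollary}\label{corSpec}
Assume (\ref{V}).

\noindent(i) {\bf (B.1)} implies that $\sum_k\exp(-\eps/m_k)<\infty$ for all $\eps>0$. For $H>1/2$ the two are equivalent.

\noindent(ii) {\bf (B.2)} holds if and only if $H<p-1/4$ and $\sum_{K\le k<2K}m_k^2=O(1/K)$.

\noindent(iii) Under {\bf (B.2)}, condition {\bf (B.3)} is equivalent to $m_k=o(k^{-1/2})$.
\end{corollary}

\begin{remark}
Two questions are not settled here. We do not know whether {\bf (B.2)} and {\bf (B.3)} remain necessary without stationarity of the increments; {\bf (B.1)} does not (Example \ref{ex5}). Nor do we know whether {\bf (B.4)} is necessary for the limit variance to equal $\Sigma_p(H)$, although it cannot be omitted from Theorem \ref{thmCLT}(iii) (Example \ref{ex4}).
\end{remark}

\subsection{Examples}

The first two examples share a construction. Take disjoint intervals $[x_l,x_l+w_l)$ with $w_l\le Cx_l$, and obtain $G$ from $G_H$ by moving the mass of each interval to its barycentre. The function $2(1-\cos y)/y^2$ and its second derivative are $O(\min(1,y^{-2}))$. Hence (\ref{spec}) and Taylor's formula at the barycentres give
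\begin{equation}\label{collapse}
|V(t)-t^{2H}|\le C\sum_lw_l\,x_l^{1-2H}\min(t^2,x_l^{-2})\min(1,t^2w_l^2).
\end{equation}

\begin{example}\label{ex1}
{\em Divergence at the critical rate.} Let $0<H<1$, $x_l=2^l$ and $w_l=2^l/\log l$ for $l\ge3$. By (\ref{collapse}),
\[
|t^{-2H}V(t)-1|\le C\sum_l(\log l)^{-1-2H}\min\big((tw_l)^{-2H},(tw_l)^{2-2H}\big).
\]
The $w_l$ grow geometrically. The terms with $w_l\le t^{-1/2}$ contribute $O(t^{1-H})$, and in the others $\log l\ge c\log\log1/t$. Thus
\[
V(t)=t^{2H}\Big(1+O\big((\log\log1/t)^{-1-2H}\big)\Big),\qquad\|\Gamma_n\|=O(n/\log\log n),
\]
the second bound by Corollary \ref{corLLN}. However, the $l$th atom produces an $m_k\ge c/\log l$, so $\sum_k\exp(-\eps/m_k)=\infty$ for small $\eps$. By Corollary \ref{corSpec} and Theorem \ref{thmConv}, $R^{p,n}$ diverges a.s.\ for every $p$. So $o$ cannot be weakened to $O$ in the strong laws of Theorem \ref{thmLLN} and Corollary \ref{corLLN}.
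\end{example}

\begin{example}
{\em An accurate variogram without the rate $\sqrt n$.} Let $0<\alpha<H$, $x_l=l^{1/(1-\alpha)}$ and $w_l=x_{l+1}-x_l\asymp x_l^\alpha$ for $l\ge1$. Then (\ref{collapse}) gives $V(t)=t^{2H}(1+O(t^{2-2\alpha}))$, which for small $\alpha$ is much stronger than {\bf (A.1)}$'$. The strong law holds. But $\sum_{K\le k<2K}m_k^2\asymp K^{\alpha-1}$, so no centring makes $\sqrt nR^{p,n}$ tight.
\end{example}

\begin{example}
{\em The rate $\sqrt n$ without normality.} Let $H<p-1/4$ and add to $G_H$ an atom of mass $2^{l(3/2-2H)}$ at each $2^l$, $l\ge1$. Then (\ref{V}) and {\bf (B.2)} hold and {\bf (B.3)} fails. Thus $(T_n)$ is tight and has a limit law which is not normal.
\end{example}

\begin{example}\label{ex4}
{\em Normality with another variance.} Let $X_t=B_{1/2}(t)-2tB_{1/2}(1/2)$ on $[0,1/2]$, extended with period $1/2$. The increments are stationary, $V(t)=t(1-2t)$ on $[0,1/2]$, and $G$ has equal atoms at the points $4\pi l$, $l\ge1$. So $m_k=O(1/k)$, and {\bf (B.2)} and {\bf (B.3)} hold. For even $n$ we have $r_n(n/2)=1$, so {\bf (B.4)} fails. For such $n$, $R^{p,n}$ is within $O(1/n)$ of the statistic of a Brownian bridge observed at step $2/n$. The limit variance along even $n$ is therefore $2\Sigma_p(1/2)$.
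\end{example}

\begin{example}\label{ex5}
{\em Nonstationary increments.} Let $X_t=B_H(t)+\zeta w(t)$, where $\zeta$ is an independent standard normal variable and
\[
w(t)=\sum_{l\ge2}(\log l)^{-1/2}n_l^{-H}(\cos\pi n_lt-1),\qquad n_l=2^{l^2}.
\]
Since $w(t+h)-w(t)=o(h^H)$ uniformly, {\bf (A.1)} holds. On the grid of step $1/n_l$ the $l$th term dominates the increments of $w$. Hence $\|\Gamma_{n_l}\|\ge cn_l/\log l$, and {\bf (B.1)} fails. Yet the normalized increments of $X$ and $B_H$ differ a.s.\ by a uniform $o(1)$. The Lipschitz bounds $\psi^\pm$ in the proof of Theorem \ref{thmLLN} then transfer the strong law from $B_H$ to $X$.
\end{example}

\section{Annexe: proofs}\label{sec4}

\subsection*{\it Proof of Property \ref{prop}}

(i) By polarization, the covariance is a fixed linear combination of the quantities $\E(X_{(k+l)/n}-X_{(k+l')/n})^2$ with bounded $l,l'$. Apply {\bf (A.1)} to each, and note that $n^{H((k+l)/n)-H(k/n)}\to1$ uniformly. The limit covariance matrices of two consecutive increments form a compact set of positive definite matrices, near which the mean of $\psi$ is continuous. This gives $\E R^{p,n}\to\bar\Lambda$.

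(ii) The norm of a nonnegative definite matrix is at most the sum of the norms of its diagonal blocks. With blocks of length at most $J$, part (i) gives
\[
\limsup_n\frac{\|\Gamma_n\|}n\le\frac1J\sum_{|j|<J}\ \sup_{H_*\le H\le H^*}|r_H(j)|.
\]
This tends to $0$ as $J\to\infty$, since $|r_H(j)|\le C|j|^{2H^*-2p}$. Also $\|\Gamma_n\|_{\HS}^2\le\|\Gamma_n\|\operatorname{tr}\Gamma_n\le n\|\Gamma_n\|$.

(iii) Expand $h\in(0,1/3]$ greedily as $\sum_i1/n_i$. Then $n_1\ge1/h$ and $n_{i+1}>n_i(n_i-1)\ge n_i^{3/2}$. By {\bf (A.1)} and continuity, $|H(t+h)-H(t)|\le C\sum_i1/\log n_i\le C/\log(1/h)$.

Next put $t_i:=[2^it]/2^i$. By {\bf (A.1)} and the last bound, $\|X_{t_{i+1}}-X_{t_i}\|_2\le C2^{-iH(t)}$, so $X_{t_i}$ converges in $L^2$. If $t$ is rational with denominator $m$, then $t$ and $t_i$ are fewer than $m$ steps apart on the grid of step $1/(m2^i)$, so the limit is $X_t$. For irrational $t$, define $X_t$ as the limit. Then $\|X_t-X_{t_i}\|_2\le C2^{-iH(t)}$ for all $t$. If $2^{-i-1}<|t-s|\le2^{-i}$, the points $s_i,t_i$ are equal or adjacent, and the claim follows. \hfill$\Box$

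\subsection*{\it Notation and a covariance inequality}

Let $\xi_k=\xi_{n,k}:=\Delta^{p,n}_kX/\|\Delta^{p,n}_kX\|_2$. Let $\HH$ be the underlying Gaussian Hilbert space, and let $I_q$ be the multiple Wiener integral of order $q$. Note that
\begin{equation}\label{dual}
\|\Gamma_n\|=\sup\Big\{\sum_k(\E\xi_kg)^2:\ g\in\HH,\ \|g\|_2=1\Big\}.
\end{equation}
Let $\Pi_k$ be the orthogonal projection of $\HH$ onto the plane spanned by $\xi_k,\xi_{k+1}$. By Property \ref{prop}(i), $|r_n(k,k+1)|\le1-c$, and therefore
\[
\gamma_{jk}:=\|\Pi_j\Pi_k\|\le C\max_{i,i'\in\{0,1\}}|r_n(j+i,k+i')|.
\]
Let $\zeta_k$ be square integrable functions of $(\xi_k,\xi_{k+1})$ with no chaos component of order less than $m$. Since $\|\Pi_j^{\otimes q}\Pi_k^{\otimes q}\|=\gamma_{jk}^q$, the chaos expansion gives the classical inequality of Gebelein type (compare Arcones, 1994, Lemma 1)
\begin{equation}\label{geb}
|\E\zeta_j\zeta_k|\le\gamma_{jk}^m\|\zeta_j\|_2\|\zeta_k\|_2.
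\end{equation}
In the next two proofs, $X$ and $H$ are continued as constants to the right of $1$, and $\Delta^p_h$ is the difference operator of order $p$ and step $h$.

\subsection*{\it Proof of Theorem \ref{thmLLN}}

Let $L_N$ be the piecewise linear function with $L_N(k/N)=N^{H(k/N)}$. By Property \ref{prop}(iii), $L_N(t)\asymp N^{H(t)}$ and $|L_N'(t)|\le CNL_N(t)$. For $N\le n<2N$ put
\[
U_{n,k}:=L_N(k/n)\big(\Delta^{p,n}_kX,\Delta^{p,n}_{k+1}X\big),\qquad
S_n(f):=\frac1n\sum_{k=0}^{n-p-1}\big(f(U_{n,k})-\E f(U_{n,k})\big).
\]
The covariance matrices of the $U_{n,k}$ stay in a compact set of positive definite matrices. By scale invariance, $S_n(\psi)=\frac{n-p}n(R^{p,n}-\E R^{p,n})$.

\begin{lemma}\label{lemMax}
Assume {\bf (A.1)}. If $f:\R^2\to\R$ is a polynomial or a bounded continuous function, then $\E\max_{N\le n<2N}|S_n(f)|\to0$.
\end{lemma}

\noindent{\it Proof.} {\em Step 1: an entropy bound.} Let $f$ be a polynomial and $\kappa:=5/H_*$. We show that for $\eps\le1$ the set $\mathcal S_N:=\{S_n(f):N\le n<2N\}$ is covered by $C\eps^{-\kappa}$ balls of radius $\eps$ in $L^2(\Omega)$, with $C$ independent of $N$.

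For $t\in[0,1]$ and $h\in[1/(2N),1/N]$ put
\[
U(t,h):=L_N(t)(\Delta^p_hX_t,\Delta^p_hX_{t+h}),\qquad F_h(t):=f(U(t,h))-\E f(U(t,h)).
\]
For jointly Gaussian centred vectors $U,U'$ with bounded variances, $\|f(U)-f(U')\|_2\le C\|U-U'\|_2$. Hence Property \ref{prop}(iii) and the bounds on $L_N$ give
\begin{equation}\label{holder}
\|F_h(t)\|_2\le C,\qquad\|F_h(t)-F_{h'}(t')\|_2\le C\big(N|t-t'|+N|h-h'|\big)^{H_*}.
\end{equation}

Fix an integer $M\le N$. Choose $M$ values of $h$ such that every $1/n$, $N\le n<2N$, is within $1/(MN)$ of one of them, denoted $h(n)$. Let $\phi$ be the $1$-periodic extension of the symmetric triangular probability density on $[0,1/M]$. It is a translate of a function with nonnegative Fourier coefficients and maximum $2M$, so $\hat\phi(0)=1$ and $\sum_l|\hat\phi(l)|=2M$. We have
\[
\int_0^1F_h(t)\phi(nt)\,\dd t=\frac1n\sum_{k=0}^{n-1}\int_0^1F_h\Big(\frac{k+u}n\Big)\phi(u)\,\dd u.
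\]
The last $p$ terms contribute $O(1/N)$ in $L^2$. So (\ref{holder}) yields
\begin{equation}\label{approx}
\big\|S_n(f)-\hat F_{h(n)}(0)-D_{n,h(n)}\big\|_2\le CM^{-H_*},\qquad D_{n,h}:=\sum_{l\ne0}\hat\phi(l)\hat F_h(-ln),
\end{equation}
where $\hat F_h(\cdot)$ are the $L^2(\Omega)$-valued Fourier coefficients of $F_h$ on $[0,1]$. For fixed $l\ne0$, the integers $ln$ are distinct. By the Minkowski and Bessel inequalities,
\[
\Big(\sum_{N\le n<2N}\|D_{n,h}\|_2^2\Big)^{1/2}\le\sum_{l\ne0}|\hat\phi(l)|\Big(\int_0^1\|F_h(t)\|_2^2\,\dd t\Big)^{1/2}\le CM.
\]
There are $M$ values of $h$, so at most $CM^5$ indices $n$ have $\|D_{n,h(n)}\|_2>1/M$. By (\ref{approx}), every other $S_n(f)$ is within $CM^{-H_*}$ of one of the $M$ variables $\hat F_h(0)$. Thus $CM^5$ balls of radius $CM^{-H_*}$ cover $\mathcal S_N$. For $M>N$ this is trivial, and the entropy bound follows.

\smallskip
{\em Step 2: chaining.} By (\ref{geb}) with $m=1$ and Property \ref{prop}(ii),
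\[
v_N^2:=\max_n\|S_n(f)\|_2^2\le C\max_n\|\Gamma_n\|_{\HS}/n\to0.
\]
We use the standard chaining argument with moments (Pisier, 1983). Choose $2^{-i}$-nets $\mathcal S_{N,i}\subset\mathcal S_N$ with at most $C2^{\kappa i}$ points, and link each point of $\mathcal S_{N,i+1}$ to a nearest point of $\mathcal S_{N,i}$. By hypercontractivity, the $L^{2\kappa}$ and $L^2$ norms are equivalent on Gaussian polynomials of bounded degree. So the expected maximum of the links at level $i$ is at most $C(2^{\kappa i})^{1/(2\kappa)}2^{-i}=C2^{-i/2}$. For every $i_0$, it follows that
\[
\E\max_n|S_n(f)|\le C2^{\kappa i_0/2}v_N+C2^{-i_0/2}.
\]
Let $N\to\infty$ and then $i_0\to\infty$.

\smallskip
{\em Step 3: continuous $f$ with $|f|\le1$.} Given $\eps>0$, choose a continuous function bounded by $1$, periodic in both variables and equal to $f$ on $\{|x|^2\le2/\eps\}$. Approximate it uniformly within $\eps$ by a trigonometric polynomial, and let $P$ be the Taylor polynomial of the latter of degree $2d-1$. For some $K$ independent of $d$,
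\[
|f(x)-P(x)|\le\tilde P(x):=\eps(1+|x|^2)+K^{2d+1}|x|^{2d}/(2d)!\qquad(x\in\R^2).
\]
As $\E|U_{n,k}|^{2d}\le C^dd!$, we can fix $d$ such that $\E\tilde P(U_{n,k})\le C\eps$ for all $N,n,k$. Then $|S_n(f)|\le|S_n(P)|+|S_n(\tilde P)|+C\eps$, and Step 2 applies to $P$ and $\tilde P$. \hfill$\Box$

\medskip
To prove the theorem, put $\chi(x):=\min(1,|x|/\sqrt{c_0\eps})$, $\psi^-:=\psi\chi$ and $\psi^+:=\psi\chi+1-\chi$. These functions are Lipschitz with constant $C\eps^{-1/2}$, and $\psi^-\le\psi\le\psi^+$. The $U_{n,k}$ have uniformly bounded densities, so $\E(\psi^+-\psi^-)(U_{n,k})\le\eps/4$ for a small constant $c_0$. Hence
\[
\max_n|S_n(\psi)|\le\max(M_N^+,M_N^-)+\eps/4,\qquad M_N^\pm:=\max_{N\le n<2N}|S_n(\psi^\pm)|.
\]
Write all the vectors $(\xi_{n,k})_k$, $N\le n<2N$, as linear images of one standard Gaussian vector. The $n$th linear map has norm $\|\Gamma_n\|^{1/2}$. By the Cauchy--Schwarz inequality, each $S_n(\psi^\pm)$, and hence $M_N^\pm$, is a Lipschitz function of that vector with constant $C(\delta_N/\eps)^{1/2}$. The Gaussian concentration inequality says that a $K$-Lipschitz function exceeds its mean by $x$ with probability at most $\exp(-x^2/(2K^2))$. By Lemma \ref{lemMax}, $\E M_N^\pm\le\eps/4$ for large $N$, so that
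\[
\P(M_N^\pm>\eps/2)\le\exp(-c\,\eps^3/\delta_N).
\]
Since $\E R^{p,n}\to\bar\Lambda$, this proves (\ref{maxineq}). The other assertions follow from Property \ref{prop}(ii) and the Borel--Cantelli lemma along $N=2^j$. \hfill$\Box$

\subsection*{\it Proof of Corollary \ref{corLLN}}

Fix $K\ge1$; the constants below do not depend on $K$. Let $J:=[K\log\log n]$, let $m$ be the integer with $2^m\le\log n<2^{m+1}$, and let $h=2^i/n$ with $0\le i\le m$. Suppose $t+(J+1)h\le1$. By (\ref{rate}), uniformly in $t$, $h$ and $0\le j,j'\le J+1$,
\[
h^{-2H(t)}\E(X_{t+jh}-X_{t+j'h})^2-a(t)|j-j'|^{2H(t)}=o\big(J^{2H^*}\ell(1/n)\big)=o(1/J).
\]
So the covariance matrix of $(h^{-H(t)}\Delta^2_hX_{t+jh})_{0\le j<J}$ is entrywise within $o(1/J)$ of that of $(a(t)^{1/2}\Delta^2_jB_{H(t)})_{0\le j<J}$. The latter has bounded absolute row sums. Hence the former has norm at most $C$ for large $n$.

Let $g\in\HH$ have norm $1$ and put $u(t):=\E X_tg$. As in (\ref{dual}), and because $h^{H(t+jh)}\asymp h^{H(t)}$, we get
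\[
\sum_{0\le j<J}\big(h^{-H(t+jh)}\Delta^2_hu(t+jh)\big)^2\le C.
\]
All but $O(J\log n)$ of the points $k/n$, $0\le k<n$, can be partitioned into such progressions. At the remaining points, $h^{-H}\Delta^2_hu$ is bounded by Property \ref{prop}(iii). With $|f|_{(n)}^2:=n^{-1}\sum_{0\le k<n}f(k/n)^2$, we obtain $|h^{-H}\Delta^2_hu|_{(n)}\le CJ^{-1/2}$.

We return to first differences as in Marchaud's inequality. Iterating $\Delta^1_h=\frac12\Delta^1_{2h}-\frac12\Delta^2_h$ gives
\[
\Delta^1_{1/n}=2^{-m}\Delta^1_{2^m/n}-\sum_{0\le i<m}2^{-i-1}\Delta^2_{2^i/n},
\]
and therefore
\[
|n^H\Delta^1_{1/n}u|_{(n)}\le C2^{-m(1-H^*)}+CJ^{-1/2}\sum_{i\ge0}2^{-i(1-H^*)}\le CJ^{-1/2}.
\]
A difference of order $p$ is a fixed combination of neighbouring first differences, and $\|\Delta^{p,n}_kX\|_2\asymp n^{-H(k/n)}$. So (\ref{dual}) gives $\|\Gamma_n\|\le Cn/J$ for large $n$. Since $K$ is arbitrary, $\|\Gamma_n\|=o(n/\log\log n)$, and Theorem \ref{thmLLN} applies. For the last assertion, take $K=1$ and replace $o(1/J)$ by $O(1/J)$. \hfill$\Box$

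\subsection*{\it Proof of Theorem \ref{thmCLT}}

Since $\psi$ is even, the $k$th summand in (\ref{R}), once centred, equals $\sum_qI_q(f_{k,q})$. Here $q\ge2$ is even, $f_{k,q}=\Pi_k^{\otimes q}f_{k,q}$ is symmetric, and $\sum_qq!\|f_{k,q}\|^2\le1$. Thus
\[
T_n=\sum_qI_q(F_{n,q}),\qquad F_{n,q}:=\frac{\sqrt n}{n-p}\sum_kf_{k,q}.
\]
Part (i) follows from (\ref{geb}) with $m=2$.

(ii) Each summand has the form $\psi(MY)$, where $Y$ is standard Gaussian in $\R^2$ and $M$ lies in a fixed compact set of invertible matrices. The map $M\mapsto\psi(MY)$ is continuous into $L^2$, so its range is compact, and $\eps_Q:=\sup_{n,k}\sum_{q>Q}q!\|f_{k,q}\|^2\to0$ as $Q\to\infty$. By (\ref{geb}) and {\bf (B.2)},
\begin{equation}\label{tail}
\sup_n\sum_{q>Q}q!\|F_{n,q}\|^2\le C\eps_Q\to0.
\end{equation}

For $1\le l<q$, regard $F_{n,q}$ as an operator $F^{[l]}_{n,q}$ from $\HH^{\otimes l}$ to $\HH^{\otimes(q-l)}$, and put $\omega_l:=\|\sum_k\Pi_k^{\otimes l}\|$. Since $|\langle f_{k,q},x\otimes y\rangle|\le\|\Pi_k^{\otimes l}x\|\,\|\Pi_k^{\otimes(q-l)}y\|$, the Cauchy--Schwarz inequality gives
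\begin{equation}\label{op}
\|F^{[l]}_{n,q}\|_{\rm op}\le C(\omega_l\,\omega_{q-l}/n)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{omega}
\omega_l\le\omega_1\le C\|\Gamma_n\|\quad(l\ge1),\qquad\omega_l\le\max_j\sum_k\gamma_{jk}^2\quad(l\ge2).
\end{equation}
The first bound follows from $\Pi_k^{\otimes l}\le\Pi_k\otimes\mathrm{Id}$ and (\ref{dual}). The second is Schur's test, applied to the block matrix $(\Pi_j^{\otimes l}\Pi_k^{\otimes l})_{j,k}$, whose norm is $\omega_l$. By {\bf (B.2)} and {\bf (B.3)}, the contractions satisfy
\[
\|F_{n,q}\otimes_lF_{n,q}\|\le\|F^{[l]}_{n,q}\|_{\rm op}\|F_{n,q}\|\le C\|\Gamma_n\|/\sqrt n\to0.
\]
We now use a consequence of the fourth moment theorem (Nourdin and Peccati, 2012, Theorem 6.3.1): if all these contractions tend to $0$, the tails in (\ref{tail}) vanish uniformly, and $q!\|F_{n,q}\|^2\to\sigma_q^2$ for each $q$ with $\sum_q\sigma_q^2<\infty$, then $T_n$ converges in law to $\mathcal N(0,\sum_q\sigma_q^2)$. Every subsequence has a further subsequence along which all the $q!\|F_{n,q}\|^2$ converge. Along it, $\E T_n^2\to\sum_q\sigma_q^2$ by (\ref{tail}). This proves (ii).

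(iii) Expand $\E T_n^2$ as a double sum of covariances. By Property \ref{prop}(i), the part with $|j-k|\le J$ converges to the integral over $t$ of the series $\Sigma_p(H(t))$ truncated at lag $J$. By (\ref{geb}) and {\bf (B.4)}, the rest is negligible as $n\to\infty$ and then $J\to\infty$. Also, {\bf (B.2)} and Property \ref{prop}(i) imply
\begin{equation}\label{fatou}
\int_0^1\sum_{j\in\Z}r_{H(t)}(j)^2\,\dd t<\infty.
\end{equation}
With (\ref{geb}) for fBm, this allows us to let $J\to\infty$ under the integral. So $\E T_n^2\to\int_0^1\Sigma_p(H(t))\,\dd t<\infty$, and (ii) applies. \hfill$\Box$

\subsection*{\it Proof of Theorem \ref{thmConv}}

The sufficiency statements are contained in Theorems \ref{thmLLN} and \ref{thmCLT}, apart from the lower bound on the variance. We begin with three preparations.

\smallskip
{\em The second order term of $\psi$.} Let $Y$ be a pair of standard normal variables with correlation $r$, and let $\Phi_r(y):=\E\psi(Y+y)$. This function is smooth and even. We claim that
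\begin{equation}\label{Phi}
\Phi_r(y)=\lambda(r)+\lambda'(r)Q_r(y)+O(|y|^4),\qquad Q_r(y):=y_1y_2-\frac r2(y_1^2+y_2^2).
\end{equation}
Indeed, let $\Psi(v_1,v_2,r)$ be the mean of $\psi$ for variances $v_1,v_2$ and covariance $r$. At $(1,1,r)$, the heat equation for the Gaussian density gives $\partial_1\partial_2\Phi_r(0)=\partial_r\Psi=\lambda'(r)$ and $\frac12\partial_i^2\Phi_r(0)=\partial_{v_i}\Psi$. As $\Psi$ is symmetric in $v_1,v_2$ and homogeneous of degree $0$, Euler's identity gives $\partial_{v_i}\Psi=-r\lambda'(r)/2$. This proves (\ref{Phi}). By Gaussian integration by parts, the second chaos component of $\psi(Y)$ is $\lambda'(r)Q_r(Y)$; note that $\E Q_r(Y)=0$. Thus
\begin{equation}\label{chaos2}
T_n^{(2)}:=I_2(F_{n,2})=\frac{\sqrt n\,\lambda'(\rho_n)}{n-p}\sum_{k=0}^{n-p-1}Q_{\rho_n}(\xi_k,\xi_{k+1}).
\end{equation}

{\em Spectral measures.} Taking $t=1/K$ in (\ref{spec}) and (\ref{V}), and then summing over dyadic intervals, we get
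\begin{equation}\label{Gbound}
G([0,2K])\le CK^{2-2H},\qquad\int_{[K,\infty)}x^{-2}G(\dd x)\le CK^{-2H}\qquad(K\ge1).
\end{equation}
Let $\sigma_n:=\|\Delta^{p,n}_0X\|_2\asymp n^{-H}$. Then $r_n(j)=\int\cos(jx/n)\,\mu_n(\dd x)$ for the probability measure
\[
\mu_n(\dd x):=\sigma_n^{-2}x^{-2}|\e^{\ii x/n}-1|^{2p}\,G(\dd x).
\]
With $\alpha:=\min(2H,2-2H)$, (\ref{Gbound}) gives
\begin{equation}\label{mutail}
\mu_n([0,yn])+\mu_n([n/y,\infty))\le Cy^\alpha\qquad(1/n\le y\le1).
\end{equation}
The spectral measure $\nu_n$ of $(\xi_k)_{k\in\Z}$ on $\T=\R/2\pi\Z$ is the symmetrized image of $\mu_n$ under $x\mapsto x/n$.

\smallskip
{\em The blind frequency.} Let $\theta_0:=\arccos\rho\in(0,\pi)$. Put $b:=3$ if $\theta_0=2\pi/3$ and $b:=2$ otherwise, so that $\cos b\theta_0\ne\rho$. By compactness, there is $c_1\in(0,1)$ such that the set $D:=\{\theta\in\T:|\cos\theta-\rho|\ge c_1\}$ satisfies
\begin{equation}\label{either}
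\theta\in D\quad\text{or}\quad b\theta\in D,\qquad\text{for every }\theta\in\T.
\end{equation}
Let $\mathcal A_n$ be the partition of $\T$ into $26n$ equal half-open arcs, starting from $0$. Their length is less than $1/(4n)$. Define the vectors $\vv_n:=(\nu_n(A))_{A\in\mathcal A_n}$ and $\vv_n^*:=(\nu_n(A\cap D))_{A\in\mathcal A_n}$, and write $|\cdot|_\tau$ for the $\ell^\tau$ norm.

\begin{lemma}\label{lemArcs}
(a) $\|\Gamma_n\|\asymp n|\vv_n|_\infty$, $\ \|\Gamma_n\|_{\HS}\asymp n|\vv_n|_2$ and $\ \sum_{|j|\le n}r_n(j)^2\le Cn|\vv_n|_2^2$.

\noindent(b) $|\vv_n|_\tau\le C(|\vv_n^*|_\tau+|\vv_{bn}^*|_\tau)$ for $\tau=2,\infty$.

\noindent(c) $\|T_n^{(2)}\|_2\ge c\sqrt n\,|\vv_n^*|_2$.

\noindent(d) Let $A\in\mathcal A_n$ and $W_A:=\{x\ge0:\ x/n\text{ or }-x/n\text{ lies in }A\cap D\text{ modulo }2\pi\}$. Then $\nu_n(A\cap D)\le\mu_n(W_A)\le2\nu_n(A\cap D)$. For every Borel set $W\subset W_A$ with $\beta:=\mu_n(W)>0$, there is a standard normal $g\in\HH$, depending only on the restriction of $Z$ to $W$, such that
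\[
\E\xi_kg=\sqrt\beta\,u_k,\qquad|u_k|\le1,\qquad\Big|\sum_{k=0}^{n-p-1}Q_\rho(u_k,u_{k+1})\Big|\ge cn.
\]
\end{lemma}

\noindent{\it Proof.} (a) With $e_\theta:=(\e^{\ii k\theta})_{0\le k\le n-p}$ we have
\[
\Gamma_n=\int e_\theta e_\theta^*\,\nu_n(\dd\theta),\qquad\|\Gamma_n\|_{\HS}^2=\iint|e_\theta^*e_{\theta'}|^2\,\nu_n(\dd\theta)\nu_n(\dd\theta').
\]
If $\theta,\theta'$ are in the same arc, then $|e_\theta^*e_{\theta'}|\ge cn$, which gives both lower bounds. If they are $l$ arcs apart, then $|e_\theta^*e_{\theta'}|\le Cn/(1+l)$, which gives the upper bound on $\|\Gamma_n\|_{\HS}$. The same bound holds for the Toeplitz matrix $(r_n(j-k))$ of order $2n$, and it yields the third assertion. The upper bound on $\|\Gamma_n\|$ is the large sieve argument of Gallagher (1967). For a real vector $z$ put $\hat z(\theta):=\sum_kz_k\e^{\ii k\theta}$. By Parseval's identity,
\[
z^\top\Gamma_nz\le|\vv_n|_\infty\sum_A\sup_A|\hat z|^2\le|\vv_n|_\infty\int_\T\big(Cn|\hat z|^2+2|\hat z\hat z'|\big)\dd\theta\le Cn|\vv_n|_\infty|z|_2^2.
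\]

(b) The measure $\nu_n$ is the image under $\theta\mapsto b\theta$ of $(\sigma_{bn}/\sigma_n)^2|\sum_{l=0}^{b-1}\e^{\ii l\theta}|^{2p}\nu_{bn}(\dd\theta)$, which is at most $C\nu_{bn}(\dd\theta)$. The preimage of $A\in\mathcal A_n$ consists of $b$ arcs $A'\in\mathcal A_{bn}$. By (\ref{either}), the preimage of $A\setminus D$ lies in $D$. Hence $\nu_n(A)\le\nu_n(A\cap D)+C\sum_{A'}\nu_{bn}(A'\cap D)$, and (b) follows.

(c) Write the sum in (\ref{chaos2}) as $\xi^\top M\xi$ with $M$ symmetric. Its variance is
\[
2\operatorname{tr}(M\Gamma_nM\Gamma_n)=2\iint|e_\theta^*Me_{\theta'}|^2\,\nu_n(\dd\theta)\nu_n(\dd\theta'),
\]
where
\[
e_\theta^*Me_{\theta'}=\frac12\Big(\e^{\ii\theta'}+\e^{-\ii\theta}-\rho_n\big(1+\e^{\ii(\theta'-\theta)}\big)\Big)\sum_{k=0}^{n-p-1}\e^{\ii k(\theta'-\theta)}.
\]
For $\theta,\theta'$ in the same set $A\cap D$, the factor before the sum is $\cos\theta-\rho+o(1)$. The modulus is then at least $cn$. Keep only these pairs, and use $\lambda'(\rho)>0$.

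(d) The first claim follows from the definition of $\nu_n$. Take
\[
g:=\frac1{\sigma_n\sqrt\beta}\,\mathrm{Re}\int_W\frac{(\e^{\ii x/n}-1)^p}{\ii x}\,Z(\dd x),\qquad\text{so that}\qquad u_k=\frac1\beta\int_W\cos(kx/n)\,\mu_n(\dd x).
\]
Fix $\theta\in A\cap D$. Then $u_{k+1}+u_{k-1}=2u_k\cos\theta+O(1/n)$, and hence
\[
\sum_{k=0}^{n-p-1}Q_\rho(u_k,u_{k+1})=(\cos\theta-\rho)\sum_{k=0}^{n-p-1}u_k^2+O(1).
\]
Also $|u_k-\cos k\theta|\le1/4$ for $0\le k\le n$, and one of $|\cos k\theta|$, $|\cos2k\theta|$ is at least $1/2$. So $u_k^2+u_{2k}^2\ge1/16$ for $0\le k\le n/2$, and $\sum_ku_k^2\ge cn$. \hfill$\Box$

\medskip
\noindent{\em Necessity in (i).} Put $d_j:=\delta_{2^j}$, so that $d_j\to0$, and suppose that $\sum_j\exp(-\eps_0/d_j)=\infty$. The series still diverges when we discard the indices with $d_j<1/j$ and finitely many others.

{\em Step 1: independent directions.} By Lemma \ref{lemArcs}(a) and (b), there are $n_j\in[2^j,6\cdot2^j)$ and $A\in\mathcal A_{n_j}$ with $\nu_{n_j}(A\cap D)\ge cd_j$. Put
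\[
\kappa:=3/\alpha,\qquad W_j:=W_A\cap[2^jd_j^\kappa,2^jd_j^{-\kappa}],\qquad\beta_j:=\mu_{n_j}(W_j).
\]
By (\ref{mutail}) with $y=d_j^{2/\alpha}$, the truncation removes a mass $O(d_j^2)$. Thus $\beta_j\ge c_2d_j$ for some $c_2>0$. Also $\beta_j\le C\|\Gamma_{n_j}\|/n_j\to0$. Let $g_j$ be the variable attached to $W_j$ by Lemma \ref{lemArcs}(d).

Run through the indices in order of nonincreasing $d_j$, and keep $j$ if $W_j$ is disjoint from the sets already kept. Let $\mathcal J$ be the set of kept indices. The $g_j$, $j\in\mathcal J$, are independent. For every $j$ there is $i\in\mathcal J$ with $d_i\ge d_j$ and $W_i\cap W_j\ne\emptyset$. This forces $2^{|i-j|}\le d_j^{-2\kappa}$, and so $2/d_j\ge1/d_i+2^{|i-j|/(2\kappa)}$. Consequently,
\begin{equation}\label{kept}
\infty=\sum_j\e^{-\eps_0/d_j}\le C\sum_{i\in\mathcal J}\e^{-\eps_0/(2d_i)}.
\end{equation}

{\em Step 2: a large $g_j$ moves the statistic.} Let $n=n_j$. Given $\sqrt{\beta_j}\,g_j=s$, we have $\xi_k=su_k+\xi_k'$, where $(\xi'_k)$ is centred Gaussian with covariance $r_n(k-l)-\beta_ju_ku_l$. The laws of the pairs $(\xi'_k,\xi'_{k+1})$ converge in total variation, uniformly in $k$, to that of a standard pair with correlation $\rho$. By (\ref{Phi}), the conditional mean of $R^{p,n}-\Lambda_p(H)$ is
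\[
\frac{\lambda'(\rho)s^2}{n-p}\sum_kQ_\rho(u_k,u_{k+1})+O(s^4)+o(1).
\]
By (\ref{geb}) with $m=1$, applied to $(\xi'_k)$, the conditional variance is at most $C(\|\Gamma_n\|_{\HS}/n+\beta_j)$, which tends to $0$. Both estimates are uniform in $s$. Let $\Omega_j:=\{s_0\le\sqrt{\beta_j}\,g_j\le2s_0\}$. By Lemma \ref{lemArcs}(d) and Chebyshev's inequality, there is $c_3>0$ such that, for every small enough $s_0>0$, the events
\[
\Omega_j':=\Omega_j\cap\{|R^{p,n_j}-\Lambda_p(H)|>c_3s_0^2\}
\]
satisfy $\P(\Omega_j')/\P(\Omega_j)\to1$.

{\em Step 3: conclusion.} For large $j$, $\P(\Omega_j)\ge\exp(-s_0^2/\beta_j)\ge\exp(-s_0^2/(c_2d_j))$. Take $s_0^2\le c_2\eps_0/2$. Then $\sum_{j\in\mathcal J}\P(\Omega_j')=\infty$ by (\ref{kept}). The inequality of Kochen and Stone (1964) states that, in this case,
\[
\P(\Omega_j'\text{ infinitely often})\ge\limsup_{m\to\infty}\frac{\big(\sum_{j\le m}\P(\Omega_j')\big)^2}{\sum_{i,j\le m}\P(\Omega_i'\cap\Omega_j')},
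\]
with indices in $\mathcal J$. For $i\ne j$ we have $\P(\Omega_i'\cap\Omega_j')\le\P(\Omega_i)\P(\Omega_j)$, so the right-hand side equals $1$. Hence, a.s., $R^{p,n}$ does not tend to $\Lambda_p(H)$. By Theorem \ref{thmLLN}, some subsequence tends to $\Lambda_p(H)$ a.s. So the sequence a.s.\ has no limit.

\medskip
\noindent{\em Necessity in (ii).} Put $s_n:=\|\Gamma_n\|_{\HS}/\sqrt n$ and let $t_n$ be a median of $T_n$. By hypothesis, $(T_n-t_n)$ is tight. By Theorem \ref{thmCLT}(i), $\|T_n-t_n\|_2\le Cs_n$. H\"older's inequality gives, for every $K$,
\[
\|T_n^{(2)}\|_2^2=\E\big[(T_n-t_n)T_n^{(2)}\big]\le K\|T_n^{(2)}\|_2+Cs_n\|T_n^{(2)}\|_4\,\P(|T_n-t_n|>K)^{1/4}.
\]
Moreover $\|T_n^{(2)}\|_4\le3\|T_n^{(2)}\|_2$ by hypercontractivity. So $\|T_n^{(2)}\|_2\le\eps s_n+C_\eps$ for every $\eps>0$. On the other hand, Lemma \ref{lemArcs}(a)--(c) gives $s_n\le C(\|T_n^{(2)}\|_2+\|T_{bn}^{(2)}\|_2)$. Taking $\eps$ small, we obtain
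\[
s_n\le\tfrac12s_{bn}+C\qquad\text{for all large }n.
\]
Iterate this and use the trivial bound $s_n\le\sqrt n$ to get $s_n\le2^{-i}\sqrt{b^in}+2C$ for every $i$. Since $b<4$, letting $i\to\infty$ proves {\bf (B.2)}.

For the lower bound on the variance, Lemma \ref{lemArcs}(c) and the Cauchy--Schwarz inequality give $\|T_n\|_2\ge c\,\nu_n(D)$. The measures $\nu_n$ converge weakly to the normalized spectral measure of $(\Delta^p_jB_H)$, which has an a.e.\ positive density. As $D$ contains an open arc, $\liminf\nu_n(D)>0$.

\medskip
\noindent{\em Necessity in (iii).} By (ii), {\bf (B.2)} holds. Then $(T_n)$ is tight and differs from $\sqrt n(R^{p,n}-z_n)$ by bounded constants, so all its limit laws are normal. Suppose that {\bf (B.3)} fails. By Lemma \ref{lemArcs}(a) and (b), $|\vv_n^*|_\infty\ge cn^{-1/2}$ along a subsequence. Lemma \ref{lemArcs}(d) then provides $g$ with $\beta\ge cn^{-1/2}$, and by (\ref{chaos2}),
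\[
|\langle F_{n,2},g\otimes g\rangle|=\frac{\sqrt n\,\lambda'(\rho_n)\beta}{n-p}\Big|\sum_kQ_{\rho_n}(u_k,u_{k+1})\Big|\ge c.
\]
So the symmetric operator $F_{n,2}^{[1]}$ has an eigenvalue $\alpha_n$ with $c\le|\alpha_n|\le C$. Let $h_n\in\HH$ be a unit eigenvector, and let $\E'$ denote conditional expectation given the orthogonal complement of $h_n$ in $\HH$. Then $T_n^{(2)}-\E'T_n^{(2)}=\alpha_n(h_n^2-1)$.

By (\ref{omega}), {\bf (B.2)} and Lemma \ref{lemArcs}(a), we have $\omega_1\le C\sqrt n$ and $\omega_l\le C$ for $l\ge2$. For fixed $q\ge4$, the Gaussian Poincar\'e inequality in the variable $h_n$ and (\ref{op}) give
\[
\|I_q(F_{n,q})-\E'I_q(F_{n,q})\|_2^2\le q\,q!\,\|F_{n,q}^{[1]}h_n\|^2\le C_q\,n^{-1/2}.
\]
Together with (\ref{tail}), this shows that $T_n-\alpha_n(h_n^2-1)-\E'T_n\to0$ in $L^2$. The variable $\E'T_n$ is independent of $h_n$ and bounded in $L^2$. Hence some limit law of $T_n$ has, as a convolution factor, the law of a nonzero multiple of a centred $\chi_1^2$ variable. This contradicts Cram\'er's theorem that every convolution factor of a normal law is normal. \hfill$\Box$

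\subsection*{\it Proof of Corollary \ref{corSpec}}

Put $\mm_K:=(m_k)_{K\le k<2K}$ and $w(y):=\min(y^{2p-2H},y^{-2H})$. By the definition of $\mu_n$, we have $\mu_n([k-1,k))\le Cw(k/n)m_k$ for all $k$, and $\mu_n([k-1,k))\ge cm_k$ for $n\le k<2n$. The image of $[k-1,k)$ under $x\mapsto\pm x/n$ meets at most $C$ arcs of $\mathcal A_n$. Each arc meets at most $C(1+K/n)$ of the images with $K\le k<2K$. Therefore, for $\tau=2,\infty$,
\begin{equation}\label{fold}
c|\mm_n|_\tau\le|\vv_n|_\tau\le C\sum_{K=1,2,4,\dots}w(K/n)(1+K/n)^{1-1/\tau}|\mm_K|_\tau,
\end{equation}
where the term with index $K$ bounds the contribution of the frequencies in $[K-1,2K-1)$. We combine this with Lemma \ref{lemArcs}(a).

(i) Let $a_j:=|\mm_{2^j}|_\infty$. By (\ref{Gbound}), $|\mm_K|_1\le C$. As $\e^{-\eps/(2m)}\le C_\eps m$ for $m>0$,
\[
\e^{-\eps/a_j}\le\sum_{2^j\le k<2^{j+1}}\e^{-\eps/m_k}\le C_\eps\e^{-\eps/(2a_j)}.
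\]
The first assertion follows, since $\delta_{2^j}\ge ca_j$ by (\ref{fold}). If $H>1/2$, then (\ref{fold}) gives $\delta_{2^j}\le C\sup_i2^{-c|i-j|}a_i$. The $a_i$ are bounded, so
\[
\sum_j\e^{-\eps/\delta_{2^j}}\le\sum_{i,j}\exp\big(-\eps2^{c|i-j|}/(Ca_i)\big)\le C_\eps\sum_i\e^{-\eps/(Ca_i)},
\]
which proves the converse.

(ii) If {\bf (B.2)} holds, then $|\mm_K|_2=O(K^{-1/2})$ by (\ref{fold}). Also $\sum_jr_H(j)^2<\infty$ by (\ref{fatou}), which means $H<p-1/4$. Conversely, under these two conditions, the term with index $K$ in (\ref{fold}) for $\tau=2$ is at most
\begin{equation}\label{block}
Cn^{-1/2}\min\big((K/n)^{2p-2H-1/2},(K/n)^{-2H}\big),
\end{equation}
and the sum is $O(n^{-1/2})$.

(iii) {\bf (B.3)} implies $m_k=o(k^{-1/2})$ by (\ref{fold}). Conversely, suppose $m_k=o(k^{-1/2})$ and fix $M>1$. The blocks with $n/M\le K\le Mn$ contribute $o(n^{-1/2})$ to $|\vv_n|_\infty$. By (\ref{block}), the others contribute at most $CM^{-c}n^{-1/2}$. Let $M\to\infty$. \hfill$\Box$

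\end{document}
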